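\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\mcal}{\mathcal{M}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maindefn}[maintheo]{{\sc Definition}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Quantum ergodic restriction]
{Quantum ergodic restriction in ergodic billiards
without Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantum ergodic restriction theorem of
Toth and Zelditch for the Dirichlet and Neumann data of eigenfunctions
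on an interior hypersurface $H$ of a piecewise smooth Euclidean domain.
It has three steps: (i) linear estimates for eigenfunctions on $H$ are
checked on plane waves; (ii) Green's formula gives the flux through
$H$; (iii) the waves crossing $H$ in opposite directions are almost
orthogonal, because two restrictions of the wave kernel have disjoint
wave front sets. No Fourier integral operator, normal form or
parametrix is constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the billiard flow of a domain $\Omega$ is ergodic, almost all of
its eigenfunctions become equidistributed in phase space. Quantum
ergodic restriction (QER) asks for the same property of their traces on
a hypersurface $H\subset\Omega$. It can fail, since odd eigenfunctions
vanish on an axis of symmetry. Toth and Zelditch \cite{TZ1} proved that
it holds if the billiard dynamics on the two sides of $H$ almost never
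agree. They treated closed manifolds in \cite{TZ2}, and Dyatlov and
Zworski \cite{DZ} gave a shorter proof covering both settings. All three
proofs convert matrix elements on $H$ into matrix elements of Fourier
integral operators, and then compose these operators and compute their
symbols. In this article we prove the theorem of \cite{TZ1} without
that conversion.

We first fix notation. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded
Lipschitz domain with piecewise smooth boundary, as in \cite{TZ1,ZZ}.
Let $\{\phi_j\}$ be an orthonormal basis of Neumann eigenfunctions, or
of Dirichlet eigenfunctions, with $-\Delta\phi_j=\lambda_j^2\phi_j$.
We write $G^t$ for the billiard flow on
$S^*\Omega=\Omega\times\Ss^{n-1}$ and $\beta$ for the billiard map on
$B^*\partial\Omega$.

Let $H\subset\Omega$ be a compact smooth hypersurface with unit normal
$\nu$. It need not be convex. It may have a boundary, and then operators
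on $H$ are taken to be supported in its interior $H^o$. (A non-compact
$H$, with compactly supported operators, is covered by exhausting it
with compact pieces.) The Dirichlet and Neumann data are
$$
u_j=\phi_j|_H,\qquad u_j^\nu=\lambda_j^{-1}D_\nu\phi_j|_H,
\qquad D_\nu=-i\partial_\nu .
$$
We test them with semiclassical pseudodifferential operators
$\Op_\lambda(a)$ on $H$, with Planck constant $\lambda^{-1}$ and symbols
$a\sim\sum_{k\ge0}\lambda^{-k}a_k$, $a_k\in S^{-k}_{1,0}(T^*H)$.

\subsection{Quantum ergodic restriction for Dirichlet and Neumann data}

Put $\gamma(s,\tau)=\sqrt{1-|\tau|^2}$ on the open unit ball bundle
$B^*H$. A point $z=(s,\tau)\in B^*H$ has two unit lifts
$\xi_\pm(z)=(s,\tau\pm\gamma\nu)$. Let $\tau_\pm(z)\in B^*\partial\Omega$
be the first impact with the boundary of the ray issuing from
$\xi_\pm(z)$. The transmission map $\beta_H$ of \cite{TZ1} is the
correspondence that exchanges $\tau_+(z)$ and $\tau_-(z)$. The
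hypothesis of \cite{TZ1} is that $(\beta_H,\beta)$ \emph{almost nowhere
commute}: for all $k,l\ge1$, the equation
$\beta_H\beta^k=\beta^l\beta_H$ holds, for any branches of $\beta_H$,
only on a null set. We need only the following consequence of it
(Lemma \ref{ANC}), which also follows from the hypothesis of
\cite{TZ2,DZ}.

\begin{maindefn}\label{ASYM}
$H$ is \emph{asymmetric} if there is $t_0\ge1$ such that, for almost
every $z\in B^*H$, there are no $t\ge t_0$ and $z'\in B^*H$ with
\begin{equation}\label{return}
G^t\xi_+(z)=\xi_+(z')\quad\text{and}\quad G^t\xi_-(z)=\xi_-(z').
\end{equation}
\end{maindefn}

\begin{maintheo}\label{main}
Suppose that $G^t$ is ergodic and that $H$ is asymmetric. This holds in
particular if the billiard is totally ergodic and $(\beta_H,\beta)$
almost nowhere commute. Then there is a set $S\subset\mathbb N$ of
density one such that, for every symbol $a$, as $j\to\infty$ in $S$,
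\begin{align*}
\langle\Op_{\lambda_j}(a)u_j,u_j\rangle_{L^2(H)}
&\longrightarrow\frac{2}{|S^*\Omega|}\int_{B^*H}a_0\,\gamma^{-1}\,ds\,d\tau,\\
\langle\Op_{\lambda_j}(a)u^\nu_j,u^\nu_j\rangle_{L^2(H)}
&\longrightarrow\frac{2}{|S^*\Omega|}\int_{B^*H}a_0\,\gamma\,ds\,d\tau .
\end{align*}
Here $|S^*\Omega|=|\Omega|\,|\Ss^{n-1}|$, and the limits are the same
for both boundary conditions.
\end{maintheo}

\begin{rem}
The limit is written as in \cite{TZ2,DZ}. The arXiv text of \cite{TZ1}
displays it as $4/|S^*\Omega|$ times a push-forward of the boundary
measure $\gamma^{\mp1}dy\,d\eta$. That expression needs correcting: the
weight $\gamma$ must be evaluated on $B^*H$, and the constant adjusted.
Read literally for Neumann eigenfunctions with $n=2$ and $a=1$, it
exceeds $|H|/|\Omega|$, which is the mean value of $\|u_j\|^2$ by the
local Weyl law.
\end{rem}

\subsection{Sketch of proof}

To a function $p$ on $S^*_H\Omega=H\times\Ss^{n-1}$ we attach the traces
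$v_j(p)=A\phi_j|_H$, where $A$ is a pseudodifferential operator on
$\R^n$ with symbol $p$ along $H$. By finite propagation speed, mean
square estimates for such traces can be checked on plane waves
(\S\ref{PLANE}). This shows that $u_j$ and $u_j^\nu$ correspond to $p=1$
and $p=\xi_\nu$, the normal component of $\xi$, and that
$\Op_\lambda(a)$ acts by multiplying $p$ by $a$. The same estimate
disposes of the directions tangent to $H$.

It remains to find the limits of the two numbers
$$
\langle v_j(\xi_\nu p),u_j\rangle\qquad\text{and}\qquad
\langle v_j(p),u_j^\nu\rangle .
$$
Green's formula and interior quantum ergodicity give their \emph{sum}
(\S\ref{GREEN}). Their \emph{difference} pairs waves that cross $H$ in
opposite directions, and we show that it is negligible (\S\ref{ORTH}).
To do so we restrict the wave kernel to $\R\times H\times H$, once for
each direction of crossing. Asymmetry says that, after removal of a null
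set of rays, these two distributions have disjoint wave front sets at
large times. Parseval's formula then gives the estimate.

\subsection{Final introductory remarks}

The closest earlier proof is that of \cite{DZ}. There the eigenfunction
is evolved in time and restricted to $H$. The resulting Fourier integral
operators are composed to give a pseudodifferential part, whose symbol
is computed, and an off-diagonal part, which is averaged and composed
again. The direct use of the restricted wave kernels in \S\ref{ORTH},
together with the plane wave calculus of \S\ref{PLANE}, replaces all of
this. The price is generality: \cite{DZ} allows Riemannian metrics and
potentials, while Lemma \ref{plane} uses that the metric is flat. We
also do not discuss the quantitative refinement of the commutation
condition in \cite{TZ1}.

Several ideas are borrowed. That asymmetry forces almost orthogonality
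after a long time average is due to \cite{TZ1,TZ2}; see also
\cite[Lemma 3.1]{DZ}. Our average is a spectral form of theirs, and its
division into short and long times goes back to \cite{DG}. Null sets of
rays are removed by a mean square bound, as in \cite{HZ,TZ1,DZ}. The
argument of \S\ref{GREEN} is the Rellich argument of \cite{GL,Bu,CTZ}.
The use of finite propagation speed in Lemma \ref{plane} is classical
\cite{CGT}, and Lemma \ref{bessel} is the standard transversal
restriction bound (cf.\ \cite{Tac}). None of the results of these
papers is used in the proof. What we do use is listed in
\S\ref{BACKGROUND}.

\section{Classical billiards and background results}\label{BACKGROUND}

\subsection{Billiards}

Call $\zeta\in S^*\Omega$ \emph{$T$-regular} if, for $|t|\le T$, its
trajectory meets $\partial\Omega$ finitely often, always at smooth
points and transversally. This is an open condition, and $G^t\zeta$ is
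continuous in $(t,\zeta)$ at regular trajectories wherever its base
point is interior. Almost every $\zeta\in S^*\Omega$ is $T$-regular for
all $T$ \cite{CFS,ZZ}. The same holds for almost every
$\zeta\in S^*_H\Omega$, because the flow crosses $S^*_H\Omega$
transversally wherever $\xi_\nu\neq0$. Since $G^t$ is a suspension of
$\beta$, ergodicity of $\beta$ implies that of $G^t$.

\begin{lem}\label{ANC}
If $(\beta_H,\beta)$ almost nowhere commute, then $H$ is asymmetric.
\end{lem}

\begin{proof}
Take $t_0=1+\operatorname{diam}\Omega$. Suppose that $\xi_\pm(z)$ are
regular for all time and that \eqref{return} holds with $t\ge t_0$.
During $(0,t)$ the two trajectories make $k\ge1$ and $l\ge1$
reflections, so
$$
\beta^k\tau_+(z)=\tau_+(z'),\qquad \beta^l\tau_-(z)=\tau_-(z').
$$
Hence $\beta_H\beta^k=\beta^l\beta_H$ at $\tau_+(z)$, with
$\beta_H=\tau_-\tau_+^{-1}$. As $\tau_+$ is a local diffeomorphism near
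such $z$, these $z$ form a null set.
\end{proof}

\subsection{Eigenfunctions in the interior}

The counting function $N(\lambda)=\#\{\lambda_j\le\lambda\}$ satisfies
$N(\lambda)\asymp\lambda^n$. For a sequence $x_j\ge0$ put
$$
\mcal(x_j)=\limsup_{\lambda\to\infty}\frac1{N(\lambda)}
\sum_{0<\lambda_j\le\lambda}x_j .
$$
For numbers, $x_j\approx y_j$ means $\mcal(|x_j-y_j|)=0$. For vectors in
$L^2(H)$ we use the seminorm $[v_j]=\mcal(\|v_j\|^2)^{1/2}$, and
$v_j\approx v_j'$ means $[v_j-v_j']=0$. By the Cauchy--Schwarz
inequality, $\mcal(|\langle v_j,v_j'\rangle|)\le[v_j][v_j']$.

We quote two theorems, each valid for both boundary conditions. Neither
involves $H$.

\begin{theo}[Quantum ergodicity \cite{ZZ}; see
{\cite[Theorem 2, Remark 2.1]{Bu}}]\label{QE}
Suppose that $G^t$ is ergodic. If $Q$ is a classical pseudodifferential
operator of order $0$, with principal symbol $\sigma_Q$ and kernel
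compactly supported in $\Omega\times\Omega$, then
$\langle Q\phi_j,\phi_j\rangle\approx
|S^*\Omega|^{-1}\int_{S^*\Omega}\sigma_Q$.
\end{theo}

\begin{theo}[Reflection of singularities \cite{Tay,V},
{\cite[\S24.2]{Ho}}]\label{PROP}
Let
$$
K(t,x,y)=\sum_j\cos(t\lambda_j)\phi_j(x)\overline{\phi_j(y)}
\in\mathcal D'(\R\times\Omega\times\Omega).
$$
Every covector in $\WF(K)$ is a positive multiple of one of the form
$(t,\pm1;x,\xi;y,-\eta)$ with $|\xi|=|\eta|=1$. If $(x,\xi)$ is
$|t|$-regular, then $(y,\eta)=G^{\pm t}(x,\xi)$.
\end{theo}

The first assertion holds because $K$ solves the wave equation in
$(t,x)$ and in $(t,y)$. The second is the kernel form of the law that
the wave front set of a solution is invariant along transversally
reflected rays. Indeed, if $(y,\eta)\ne G^{\pm t}(x,\xi)$, let $B$ be
elliptic at $(y,\eta)$ with small microsupport. Following rays back to
time $0$ shows that $\cos(t\sqrt{-\Delta})Bf$ is smooth in a fixed conic
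neighborhood of $(t,\pm1;x,\xi)$ for every distribution $f$, and this
excludes the covector from $\WF(K)$. The law is local along the ray, so
corners and grazing rays play no part.

\subsection{Operators on $H$}

We use the following standard facts \cite{Zw}, with errors in operator
norm on $L^2(H)$. Lower order terms of $a$ contribute $O(\lambda^{-1})$,
so from now on $a=a_0$. We put $\Op_\lambda(1)=I$. Then
$\limsup\|\Op_\lambda(a)\|\le C\sup|a|$, and products and adjoints
correspond to products and conjugates of symbols up to
$O(\lambda^{-1})$. Rescaling $\tau$ in the symbol gives
\begin{equation}\label{freeze}
\Op_\lambda(a)-\Op_\mu(a)=O(\mu^{-1})\qquad(|\lambda-\mu|\le1).
\end{equation}
We regard $a$ as the function $a(s,\xi^T)$ on $S^*_H\Omega$, where
$\xi^T$ is the tangential part of $\xi$. Write
$e_\eta(x)=e^{ix\cdot\eta}$. For $b\in C^\infty(H)$ and $|\xi|=1$ we
have, on $H$,
\begin{equation}\label{wave}
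\Op_\lambda(a)(b\,e_{\lambda\xi})
=\big(a(s,\xi^T)\,b+O(\lambda^{-1})\big)e_{\lambda\xi}.
\end{equation}

\section{Hypersurfaces $H$: eigenfunctions and plane waves}\label{PLANE}

Fix an open set $V$ with $H\subset V\Subset\Omega$, and let
$d=\operatorname{dist}(V,\partial\Omega)$. Fix an even Schwartz function
$w\ge0$ with $w\ge1$ on $[-1,1]$ and $\supp\hat w\subset(-d,d)$.

\begin{lem}\label{plane}
If $L$ is a continuous linear map from $C^\infty(V)$ to $L^2(H)$ or to
$\mathbb C$, then for all $\mu\in\R$,
$$
\sum_{|\lambda_j-\mu|\le1}\|L\phi_j\|^2\le
\int_\R\int_{\Ss^{n-1}}w(r-\mu)\,\|Le_{r\xi}\|^2\,|r|^{n-1}\,d\xi\,dr .
$$
\end{lem}

\begin{proof}
Put
$$
w_\mu(r)=w(r-\mu)+w(r+\mu)=\frac1\pi\int\hat w(t)\cos(t\mu)\cos(tr)\,dt.
$$
By finite propagation speed, $K$ equals the wave kernel of $\R^n$ for
$|t|<d$ and $x,y\in V$. Hence on $V\times V$,
$$
\sum_jw_\mu(\lambda_j)\phi_j(x)\overline{\phi_j(y)}
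=(2\pi)^{-n}\int_{\R^n}w_\mu(|\eta|)\,e_\eta(x)\overline{e_\eta(y)}\,d\eta,
$$
both sides converging in $C^\infty$. Apply $L$ in each variable and take
the trace:
$$
\sum_j w_\mu(\lambda_j)\|L\phi_j\|^2
=(2\pi)^{-n}\int w_\mu(|\eta|)\|Le_\eta\|^2d\eta .
$$
Now use positivity on the left and polar coordinates on the right.
\end{proof}

\subsection{A calculus of traces}

Let $\Psi^m$ denote the classical pseudodifferential operators of order
$m$ with kernels compactly supported in $V\times V$. For $Q\in\Psi^m$
and $|\xi|=1$,
\begin{equation}\label{symbol}
Qe_{r\xi}=r^m\big(\sigma_Q(x,\xi)+O(r^{-1})\big)e_{r\xi}
\qquad(r\to\infty).
\end{equation}
Norms of symbols are taken in $L^2(S^*_H\Omega,ds\,d\xi)$.

\begin{lem}\label{calculus}
There is a constant $C$ such that for all $Q\in\Psi^m$, $A\in\Psi^0$ and
all symbols $a$,
$$
\big[\,\lambda_j^{-m}\Op_{\lambda_j}(a)(Q\phi_j|_H)-A\phi_j|_H\,\big]
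\le C\,\|a\sigma_Q-\sigma_A\| .
$$
\end{lem}

\begin{proof}
For $\mu\ge1$ let $L_\mu u=\mu^{-m}\Op_\mu(a)(Qu|_H)-Au|_H$. The norm of
$L_\mu e_{(\mu+\ell)\xi}$ is $O((1+|\ell|)^{|m|})$, uniformly in $\mu$
and $\xi$. For fixed $\ell$ and $\xi$ it tends to
$\|(a\sigma_Q-\sigma_A)(\cdot,\xi)\|_{L^2(H)}$ as $\mu\to\infty$, by
\eqref{wave} and \eqref{symbol}. Lemma \ref{plane} and dominated
convergence give
$$
\limsup_{\mu\to\infty}\mu^{1-n}\sum_{|\lambda_j-\mu|\le1}\|L_\mu\phi_j\|^2
\le\|w\|_{L^1}\,\|a\sigma_Q-\sigma_A\|^2 .
$$
The case $a=1$, $A=0$ shows that
$\sum_{|\lambda_j-\mu|\le1}\|\mu^{-m}Q\phi_j\|^2_{L^2(H)}=O(\mu^{n-1})$.
So by \eqref{freeze} we may replace $L_\mu\phi_j$ by
$L_{\lambda_j}\phi_j$ in the display. Sum over the integers
$\mu\le\lambda$.
\end{proof}

For $p\in C^\infty(S^*_H\Omega)$ choose $A\in\Psi^0$ with $\sigma_A=p$
on $S^*_H\Omega$, and put $v_j(p)=A\phi_j|_H$. We say that $A$
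\emph{represents} $p$. By Lemma \ref{calculus}, up to $\approx$ the
sequence $v_j(p)$ is independent of $A$ and linear in $p$, and
\begin{gather}
[v_j(p)]\le C\|p\|,\qquad
\Op_{\lambda_j}(a)v_j(p)\approx v_j(ap),\label{rules}\\
\lambda_j^{-m}Q\phi_j|_H\approx v_j(\sigma_Q),\qquad
u_j\approx v_j(1),\qquad u_j^\nu\approx v_j(\xi_\nu).\label{data}
\end{gather}
Define
$$
m_j(p,q)=\langle v_j(p),v_j(q)\rangle_{L^2(H)},\qquad
\omega(p)=\frac1{|S^*\Omega|}\int_{S^*_H\Omega}p\,ds\,d\xi .
$$
Then
\begin{equation}\label{cont}
\mcal(|m_j(p,q)|)\le C\|p\|\,\|q\| .
\end{equation}

\subsection{Transversal patches}

A \emph{patch} is a set $U\times\Gamma$ of the following kind. The set
$U\Subset V$ is an open ball, disjoint from $\partial H$, which $H$ cuts
in two along a connected graph. The set $\Gamma\subset\Ss^{n-1}$ is an
open cap at positive distance from all the chord directions
$(s-s')/|s-s'|$ with $s,s'\in H\cap U$. Thus $\xi_\nu$ is nonzero and of
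one sign on $(H\cap U)\times\Gamma$.

Every point of $S^*_H\Omega$ over $H^o$ with $\xi_\nu\ne0$ lies in a
patch. So the smooth functions compactly supported in patches span a
dense subspace of $L^2(S^*_H\Omega)$. We represent such a function $p$
by an operator $A$ with kernel compactly supported in $U\times U$, and
with microsupport $\WF(A)\Subset U\times\Gamma$ as close to $\supp p$ as
we wish. (We identify conic sets with their sets of unit vectors.)

\begin{lem}\label{bessel}
For such $A$ there is $C_A$ such that, for all $\mu$ and $g\in L^2(H)$,
$$
\sum_{|\lambda_j-\mu|\le1}|\langle A\phi_j,g\rangle_{L^2(H)}|^2
\le C_A\|g\|^2 .
$$
\end{lem}

\begin{proof}
By Lemma \ref{plane} it is enough to bound
$r^{n-1}\int|\langle Ae_{r\xi},g\rangle_{L^2(H)}|^2d\xi$ by $C\|g\|^2$
for $r>0$. If $\alpha$ is the full symbol of $A$, this is the quadratic
form on $L^2(H\cap U)$ with kernel
$$
k_r(s,s')=r^{n-1}\int_{\Ss^{n-1}}e^{ir(s-s')\cdot\xi}
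\alpha(s,r\xi)\overline{\alpha(s',r\xi)}\,d\xi .
$$
Outside a compact subset of $\Gamma$ the amplitude decays rapidly in
$r$. On $\Gamma$ the spherical gradient of $(s-s')\cdot\xi$ has length
at least $c|s-s'|$. Integration by parts gives
$|k_r|\le Cr^{n-1}(1+r|s-s'|)^{-n}$. Since $\dim H=n-1$, Schur's test
applies uniformly in $r$.
\end{proof}

\section{Green's formula and the Cauchy data}\label{GREEN}

\begin{prop}\label{flux}
If $G^t$ is ergodic and $p$ is supported in a patch, then
$$
m_j(\xi_\nu p,1)+m_j(p,\xi_\nu)\approx2\,\omega(\xi_\nu p).
$$
\end{prop}

\begin{proof}
Take $Q\in\Psi^{-1}$ with kernel compactly supported in $U\times U$ and
$\sigma_Q=p$ on $S^*_H\Omega$. Let $U_-$ be the component of
$U\setminus H$ for which $\nu$ is the outer normal. Since
$(\Delta+\lambda_j^2)Q\phi_j=[\Delta,Q]\phi_j$, Green's formula in $U_-$
reads
$$
\langle D_\nu Q\phi_j,u_j\rangle_{L^2(H)}
+\langle\lambda_jQ\phi_j,u_j^\nu\rangle_{L^2(H)}
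=\langle 1_{U_-}P\phi_j,\phi_j\rangle_{L^2(\Omega)},
$$
where $P=-i[\Delta,Q]\in\Psi^0$ has principal symbol
$2\xi\cdot\nabla_x\sigma_Q$. By \eqref{data}, the left side is
$\approx m_j(\xi_\nu p,1)+m_j(p,\xi_\nu)$.

Theorem \ref{QE} applies to the right side in spite of the sharp cutoff.
Indeed, replacing $1_{U_-}$ by a smooth function costs at most
$\|P\|\,\|\chi\phi_j\|$, where $\chi\in C_0^\infty(\Omega)$ equals $1$
near $\partial U_-$ and has arbitrarily small $L^2$ norm, and
$\|\chi\phi_j\|^2\approx\|\chi\|_{L^2}^2/|\Omega|$. So the right side is
$$
\approx\frac{2}{|S^*\Omega|}\int_{\Ss^{n-1}}\int_{U_-}
\xi\cdot\nabla_x\sigma_Q\,dx\,d\xi=2\,\omega(\xi_\nu p),
$$
by the divergence theorem.
\end{proof}

\begin{rem}
By \eqref{cont} the Proposition extends to all smooth $p$. The choice
$p=a\xi_\nu$ gives the quantum ergodicity of the weighted Cauchy data
\cite{TZ1,CTZ}, with no dynamical condition on $H$.
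\end{rem}

\section{Almost orthogonality}\label{ORTH}

This is the only section that uses asymmetry. It does not use
ergodicity.

\begin{prop}\label{orth}
Suppose that $H$ is asymmetric. If $p$ is supported in a patch and
$\supp p\cap\supp q=\emptyset$, then $m_j(p,q)\approx0$.
\end{prop}

\begin{proof}
Represent $p$ by $A$ as in Lemma \ref{bessel}, with the compact set
$\kcal=\WF(A)\cap S^*_H\Omega$ disjoint from $\supp q$. The operator $A$
stays fixed. Let $r_H$ be the reflection $\xi_\nu\mapsto-\xi_\nu$ of
$S^*_H\Omega$, and let $T>t_0$. Constants $C$ will not depend on $T$.

\medskip\noindent{\it Step 1: the exceptional rays.}
Let $Z$ be the set of $\zeta\in\kcal$ such that either $\zeta$ or
$r_H\zeta$ fails to be $T$-regular, or else
$$
G^t\zeta\in\kcal\quad\text{and}\quad G^tr_H\zeta=r_HG^t\zeta
\qquad\text{for some }t\in[t_0,T].
$$
The set $Z$ is closed, by compactness and the continuity of the flow at
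regular trajectories. It is null by Definition \ref{ASYM}, since
$\xi_\nu$ has one sign on $\kcal$. Multiplying $q$ by a cutoff, we
obtain $q_T$ with $|q_T|\le|q|$, $\|q-q_T\|\le1/T$ and support disjoint
from $\kcal\cup r_HZ$. Represent $q_T$ by $B\in\Psi^0$ with
\begin{equation}\label{B}
\WF(B)\cap(\kcal\cup r_HZ)=\emptyset,
\end{equation}
and put $c_{jk}=\langle A\phi_j,B\phi_k\rangle_{L^2(H)}$. We shall show
that
\begin{equation}\label{goal}
\mcal(|c_{kk}|^2)\le C/T .
\end{equation}
By \eqref{cont} this gives $\mcal(|m_k(p,q)|)\le CT^{-1/2}$, and the
Proposition follows on letting $T\to\infty$.

\medskip\noindent{\it Step 2: disjoint wave front sets.}
On $\R\times H^o\times H^o$ consider
$$
K_A(t,s,s')=\sum_j\cos(t\lambda_j)\,A\phi_j(s)\overline{A\phi_j(s')},
$$
and define $K_B$ in the same way. Thus $K_A$ is obtained from $K$ by
applying $A$ in both space variables and restricting. By Theorem
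\ref{PROP} and the rules for wave front sets \cite[\S8.2]{Ho}, the
restriction is well defined, and $\WF(K_A)$ consists of positive
multiples of covectors $(t,\pm1;s,\xi^T;s',-\eta^T)$ for which
$$
(t,\pm1;s,\xi;s',-\eta)\in\WF(K),\qquad(s,\xi),\ (s',\eta)\in\WF(A).
$$
The same holds for $B$. We claim that
\begin{equation}\label{disjoint}
\WF(K_A)\cap\WF(K_B)=\emptyset\quad\text{over }\ t_0<|t|<T .
\end{equation}

A common covector would come from points $\zeta,\zeta'\in\kcal$, and
from unit vectors in $\WF(B)$ with the same base points and tangential
parts. By \eqref{B}, the latter must be $r_H\zeta$ and $r_H\zeta'$, and
$\zeta,\zeta'\notin Z$. In particular $\zeta$ and $r_H\zeta$ are
$T$-regular, so Theorem \ref{PROP} gives
$$
\zeta'=G^{\pm t}\zeta,\qquad r_H\zeta'=G^{\pm t}r_H\zeta,
$$
with the same sign. Then $\zeta\in Z$ if $\pm t>0$, and $\zeta'\in Z$ if
$\pm t<0$. This contradiction proves \eqref{disjoint}.

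\medskip\noindent{\it Step 3: long times.}
Fix an even $\rho\in C_0^\infty(\R)$ such that $f=\hat\rho$ is
nonnegative and $f\ge1$ on $[0,1]$. Put
$\rho_\lambda(t)=\lambda\rho(\lambda t)$. Let $\theta$ be real, even,
smooth and compactly supported in $\{t_0<|t|<T\}$. Then, with
convolution in $t$,
$$
\langle\theta K_A,\rho_\lambda*K_B\rangle
=\frac12\sum_{j,k}f(\lambda_k/\lambda)
\big(\hat\theta(\lambda_j-\lambda_k)+\hat\theta(\lambda_j+\lambda_k)\big)
|c_{jk}|^2 .
$$

The left side is bounded as $\lambda\to\infty$. To see this, cut the
compactly supported distribution $\theta K_A$ into finitely many pieces
$F_1$, each supported in a small product coordinate chart. Let $F_2$ be
$K_B$ times a cutoff equal to $1$ near $\supp F_1$. By \eqref{disjoint},
if the supports are small enough, every direction has a conic
neighborhood in which $\hat F_1$ or $\hat F_2$ decays rapidly. So
$\hat F_1\hat F_2$ is integrable. For large $\lambda$ we have
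$\rho_\lambda*K_B=\rho_\lambda*F_2$ near $\supp F_1$, and Parseval's
formula bounds the contribution of $F_1$ by
$\sup f\int|\hat F_1\hat F_2|$.

On the right side, the terms with $\hat\theta(\lambda_j+\lambda_k)$ have
a bounded sum, since $c_{jk}$ grows at most polynomially. Therefore
\begin{equation}\label{long}
\sum_{j,k}f(\lambda_k/\lambda)\,\hat\theta(\lambda_j-\lambda_k)\,|c_{jk}|^2
=O(1)\qquad(\lambda\to\infty).
\end{equation}

\medskip\noindent{\it Step 4: short times.}
Fix an even $\psi\ge0$ with $\psi(0)=1$ and
$\hat\psi\in C_0^\infty((-1,1))$, and a real even
$\kappa\in C_0^\infty(\R)$ equal to $1$ near $[-t_0,t_0]$. Then
$\psi(T\mu)=\hat\theta(\mu)+\hat\theta_0(\mu)$, where
$$
\theta(t)=\frac{1-\kappa(t)}{2\pi T}\,\hat\psi(t/T),\qquad
\theta_0(t)=\frac{\kappa(t)}{2\pi T}\,\hat\psi(t/T).
$$
Step 3 applies to $\theta$. The functions $T\theta_0$ have fixed support
and are bounded in $C^2$, so $|\hat\theta_0(\mu)|\le CT^{-1}(1+\mu^2)^{-1}$.
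By positivity, \eqref{long}, and Lemma \ref{bessel} with
$g=B\phi_k|_H$,
\begin{align*}
\sum_{\lambda_k\le\lambda}|c_{kk}|^2
&\le\sum_{j,k}f(\lambda_k/\lambda)\,
\psi\big(T(\lambda_j-\lambda_k)\big)\,|c_{jk}|^2\\
&\le O_T(1)+\frac CT\sum_kf(\lambda_k/\lambda)
\sum_j\frac{|c_{jk}|^2}{1+(\lambda_j-\lambda_k)^2}\\
&\le O_T(1)+\frac CT\sum_kf(\lambda_k/\lambda)\,\|B\phi_k\|_{L^2(H)}^2 .
\end{align*}
By \eqref{rules}, $[B\phi_k|_H]\le C\|q\|$. Summation by parts then
bounds the last sum by $(C+o(1))\lambda^n$. This proves \eqref{goal}.
\end{proof}

\section{Quantum ergodic restriction: Proof of Theorem \ref{main}}

Let $p$ be supported in a patch. There $\xi_\nu=\pm\gamma(s,\xi^T)$ with
a fixed sign, so we can choose a real $b\in C_0^\infty(T^*H^o)$ with
$b(s,\xi^T)=\xi_\nu$ near $\supp p$. By \eqref{rules}, and since
$\Op_\lambda(b)$ is self-adjoint up to $O(\lambda^{-1})$,
$$
m_j(\xi_\nu p,1)\approx\langle\Op_{\lambda_j}(b)v_j(p),v_j(1)\rangle
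\approx m_j(p,b)\approx m_j(p,\xi_\nu).
$$
The last step is Proposition \ref{orth} with $q=b-\xi_\nu$. Hence each
of the two terms in Proposition \ref{flux} is
$\approx\omega(\xi_\nu p)$. As $\xi_\nu$ does not vanish on the patch,
we obtain
$$
m_j(p,1)\approx\omega(p),\qquad m_j(p,\xi_\nu)\approx\omega(\xi_\nu p)
$$
for every $p$ supported in a patch. By linearity, density and
\eqref{cont}, both relations hold for all $p\in C^\infty(S^*_H\Omega)$.
Take $p=a$ in the first and $p=a\xi_\nu$ in the second. By \eqref{rules}
and \eqref{data},
\begin{equation}\label{mean}
\langle\Op_{\lambda_j}(a)u_j,u_j\rangle\approx\omega(a),\qquad
\langle\Op_{\lambda_j}(a)u^\nu_j,u^\nu_j\rangle\approx\omega(a\xi_\nu^2).
\end{equation}
The map $\xi\mapsto\tau=\xi^T$ is two-to-one, with
$d\xi=\gamma^{-1}d\tau$ and $\xi_\nu^2=\gamma^2$. So these are the limits
stated in the Theorem.

It remains to choose one set $S$ for all symbols. Each relation
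\eqref{mean} gives convergence along a set of density one. By the usual
diagonal argument, a single such set $S$ serves for $a=1$ and for a
countable, uniformly dense family in $C_0^\infty(T^*H^o)$. Along $S$ the
norms $\|u_j\|$ are bounded, so the limit holds for every
$a\in C_0^\infty(T^*H^o)$. For general $a$ and real
$b\in C_0^\infty(T^*H^o)$ we then have, along $S$,
$$
\langle\Op_{\lambda_j}(a)\Op_{\lambda_j}(b)u_j,u_j\rangle\to\omega(ab),
\qquad
\|u_j-\Op_{\lambda_j}(b)u_j\|^2\to\omega\big((1-b)^2\big).
$$
Letting $b\to1$ in $L^2(S^*_H\Omega)$ gives the limit for $a$. The same
argument applies to $u_j^\nu$. \qed

\end{document}
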